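# Exact ranks of principal one-sided ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** East gave lower bounds for the ranks of the regular and idempotent-generated parts of a principal left ideal $Sa$, and proved them exact under a hypothesis called RI-domination. We remove that hypothesis and give exact formulas, which also cover $Sa$ itself and sandwich semigroups. They require only a stability condition (for idempotent rank, a finiteness condition) on certain $\mathscr J$-classes. These conditions hold in every finite semigroup and in all of East's equality cases. We also determine the rank of an arbitrary finite semigroup in terms of digraphs and groups, give a min–max formula for idempotent rank, and compute the ranks for one-sided ideals of partition monoids.

## 1. Known and new results

The *rank* of a semigroup is the least size of a generating set, and $\operatorname{idrank}$ is the least size of a generating set of idempotents. We write $\operatorname{rank}(S:A)$ for the least $|X|$ with $S=\langle A\cup X\rangle$, and $\mathbb E(S)$ for the subsemigroup generated by the idempotents. The superscript $1$ denotes an adjoined identity, and $\langle\varnothing\rangle=\varnothing$. If a semigroup is not finitely generated, then all its generating sets have the cardinality of the semigroup. So only the finitely generated case needs attention.

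### Previous results

Let $a$ be an idempotent of $S$ with $aSa\subseteq\operatorname{Reg}(S)$. Let $P$ be one of the semigroups $\operatorname{Reg}(Sa)$ and $\mathbb E(Sa)$. Put $M=aP$, which is $aSa$ or $\mathbb E(aSa)$ respectively. Let $G$ be the group of units of $M$, and let $\rho$ be the number of right identities of $P$. Suppose $M\setminus G$ is an ideal or empty; this is automatic for $\mathbb E(Sa)$, where $G=\{a\}$. East [6, Theorems 3.27 and 3.30] proved
$$\operatorname{rank}P\ \ge\ \operatorname{rank}(M:G)+\max(\rho,\operatorname{rank}G),\tag{1}$$
$$\operatorname{idrank}\mathbb E(Sa)\ \ge\ \operatorname{idrank}\mathbb E(aSa)+\rho-1.\tag{2}$$
He proved equality when $\operatorname{Reg}(Sa)$ is *RI-dominated*, meaning that each element is $\le_{\mathscr R}$ some right identity.

Dolinka et al. [2] proved analogous bounds for sandwich semigroups, again exact under a domination hypothesis. Đurđev, Dolinka and East [4] verified that hypothesis for the Brauer category, and explained why many of their results fail for other diagram categories. Gray and Ruškuc [14] and Gray [13] determined the ranks of finite Rees matrix semigroups. For a general finite semigroup, this accounts for the maximal $\mathscr J$-classes. Gray [12] studied idempotent rank through Hall's condition. These are the strongest earlier results I know of.

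### The main theorem

Let $M$ be any semigroup and let $F\subseteq M$, with $F=\varnothing$ unless stated otherwise. For a $\mathscr J$-class $J$, let $M_{>J}$ be the set of elements strictly $\mathscr J$-above $J$, and put
$$T_J=\langle M_{>J}\cup(F\cap J)\rangle .$$
Call a set or tuple $Y$ of elements of $J$ *good* if $J\subseteq\langle T_J\cup Y\rangle$. Let $d_J$ be the least size of a good set.

The class $J$ is *stable* if, for $x\in J$ and $s\in M$,
$$xs\in J\Rightarrow xs\mathrel{\mathscr R}x,\qquad sx\in J\Rightarrow sx\mathrel{\mathscr L}x .$$
A stable class is a $\mathscr D$-class. We call its $\mathscr R$-classes *rows* and its $\mathscr L$-classes *columns*.

All classes of a periodic semigroup are stable, and so is every finite class of any semigroup. Indeed, if $x=uxsv$, then $x=u^nx(sv)^n$ for all $n$, so each $x(sv)^n$ lies in the class of $x$. If this class is finite, then $x(sv)^n=x(sv)^{n+p}$ for some $n,p\ge1$. Multiplying by $u^n$ gives $x=x(sv)^p\in xsM^1$. The other condition is dual.

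Now let $P$ be any finitely generated semigroup with an idempotent *mid-identity* $e$, so that $xey=xy$ for all $x,y\in P$. Put $M=ePe$ and $\bar x=exe$. Then $x\mapsto\bar x$ is a homomorphism onto $M$ that fixes $M$, and
$$x\bar yz=xyz\qquad(x,y,z\in P).\tag{3}$$
With $e=a$, this setting includes $Sa$, $\operatorname{Reg}(Sa)$, $\mathbb E(Sa)$ and their duals. It also includes sandwich semigroups with product $x\star y=xay$ and $a$ regular, where $e$ is any inverse of $a$.

A *maximal class* of $P$ is an $\mathscr R$-class maximal under $\le_{\mathscr R}$ or an $\mathscr L$-class maximal under $\le_{\mathscr L}$. It *lies over* the $\mathscr J$-class of $M$ containing its image. Let $Z$ consist of one element from each non-regular maximal class, and take $F=\bar Z$. If $P$ is regular or idempotent-generated, then $Z=\varnothing$.

For each $\mathscr J$-class $J$ of $M$, define the following.

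- $\rho_J$ is the number of regular maximal $\mathscr R$-classes over $J$, and $A_J$ is the union of their images.
- If $\rho_J>0$, then $u_J$ is the least size of a set $Y\subseteq J$ with $J\subseteq T_J^1(A_J\cup Y)M^1$. If $\rho_J=0$, then $u_J=0$.
- $\lambda_J$ and $v_J$ are defined dually, using $\mathscr L$-classes.

**Theorem A.** *Suppose every maximal class of $P$ lies over a stable class. Then*
$$\operatorname{rank}P=|Z|+\sum_J\max\bigl(d_J,\ \rho_J+u_J,\ \lambda_J+v_J\bigr).$$
*If $Z=\varnothing$, the inequality $\ge$ holds without any stability assumption.*

**Corollary A′.** *In the setting of* (1), *with $P$ finitely generated,*
$$\operatorname{rank}P\ \ge\ \operatorname{rank}(M:G)+\max(\rho,\operatorname{rank}G)+\sum_{J\ne G}\max(0,\rho_J+u_J-d_J).$$
*Equality holds whenever all classes with $\rho_J>0$ are stable. In that case,* (1) *is an equality if and only if $\rho_J+u_J\le d_J$ for all $J\ne G$.*

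RI-domination is the special case in which $\rho_J=0$ for all $J\neq G$. There are three further results.

- Theorem B evaluates $d_J$ for every finite class, and so gives the rank of every finite semigroup.
- Theorem C replaces (2) by an exact formula.
- Theorem D treats partition monoids, a case proposed in [6]. For one family, (1) gives $5$ while the rank is $2^{n-1}+2$.

## 2. Generating sets

The first lemma is a standard observation, valid for any $M$ and $F$.

**Lemma 1.** *Suppose $M=\langle F\cup X\rangle$. Then each $X\cap J$ is good, and replacing it by any good subset of $J$ preserves $M=\langle F\cup X\rangle$. Hence $\operatorname{rank}M=\sum_Jd_J$ if $M$ is finitely generated and $F=\varnothing$.*

*Proof.* Every factor of an element of $J$ lies in $J\cup M_{>J}$, so $X\cap J$ is good. Every factor of an element of $M_{>J}$ lies in $M_{>J}$, so $T_J\subseteq\langle F\cup(X\setminus J)\rangle$. After the replacement we therefore still generate $J$, and hence all of $X$. For the last assertion, start with a finite generating set and make one replacement for each class it meets. ∎

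We now return to $P$ and $M=ePe$. Every element of $P$ is $\le_{\mathscr R}$ some member of any given generating set. So there are finitely many maximal $\mathscr R$-classes, every element lies below one, and every generating set meets them all. The dual statements hold for $\mathscr L$.

**Lemma 2.** *A set $X$ generates $P$ if and only if $\bar X$ generates $M$ and $X$ meets every maximal class.*

*Proof.* Necessity is clear. Conversely, the second condition gives $P=XP^1=P^1X$. So an element outside $X\cup X^2$ has the form $xpx'$ with $x,x'\in X$ and $p\in P$. Choose $w\in\langle X\rangle$ with $\bar w=\bar p$. By (3), $xpx'=xwx'\in\langle X\rangle$. ∎

**Lemma 3.** *Let $x,y\in P$ be regular, and suppose $\bar x\mathrel{\mathscr R}m\mathrel{\mathscr L}\bar y$ in $M$. Then some $z\in P$ satisfies $\bar z=m$ and $x\mathrel{\mathscr R}z\mathrel{\mathscr L}y$. If $m$ is idempotent, $z$ can be chosen idempotent.*

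*Proof.* Choose idempotents $f\mathrel{\mathscr R}x$ and $g\mathrel{\mathscr L}y$, and put $z=fmg$. Since $\bar fm=m=m\bar g$, we have $\bar z=m$. Write $\bar f=mm'$ with $m'\in M$. By (3),
$$zm'f=f(m\bar gm')f=f\bar ff=f.$$
So $z\mathrel{\mathscr R}f$, and dually $z\mathrel{\mathscr L}g$. Finally, $z^2=f(m\bar g\bar fm)g=fm^2g$. ∎

**Lemma 4.** *Distinct non-regular maximal classes are disjoint. If they all lie over stable classes, then no $T_J$ depends on the choice of $Z$.*

*Proof.* Let $x$ lie in a non-regular maximal $\mathscr R$-class. If $x=px$ with $p\in P$, then maximality gives $p\in xP^1$, making $x$ regular. Thus $x\notin Px$, and so $L_x=\{x\}$. By this and its dual, two non-regular maximal classes of opposite kinds can meet only if they are the same singleton.

Now let $x'\ne x$ be $\mathscr R$-related to $x$, say $x'=xs$ and $x=x's'$ with $s,s'\in P$. Put $w=ss'$, so that $x=xw$, and let $J$ be the class of $\bar x$.

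Suppose $\bar s\in J$. Then $\bar w\in J$, and stability applied to $\bar x=\bar x\bar w$ gives $\bar w=c\bar x$ for some $c\in M$. By (3),
$$x=xww=x\bar ww=xc\bar xw=xcxw=xcx,$$
a contradiction. Hence $\bar s\in M_{>J}$, and $\bar x'\in\bar xM_{>J}$. Symmetrically, $\bar x\in\bar x'M_{>J}$. So exchanging $x$ for $x'$ does not change $T_J$. The argument for $\mathscr L$-classes is dual. ∎

## 3. An exchange lemma and the proof of Theorem A

Fix a class $J$ and write $T=T_J$.

**Lemma 5.** *If $Y$ is good and non-empty, then $J\subseteq T^1YM^1$.*

*Proof.* Fix $y\in Y$. Any element of $J$ has the form $sys'$ with $s,s'\in M^1$. Here $s=1$ or $s\in J\cup M_{>J}\subseteq\langle T\cup Y\rangle$. So $sy$ is a word over $T\cup Y$ containing a letter of $Y$. Cut the word at the first such letter. ∎

The next lemma is the key step. It shows that Lemma 5 is the only restriction on the rows of a good tuple, even when its columns are fixed. The proof uses moves analogous to Nielsen transformations.

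**Lemma 6 (exchange).** *Let $J$ be stable and let $(y_1,\dots,y_k)$ be good. Let $b_1,\dots,b_k\in J$ satisfy $J\subseteq T^1\{b_1,\dots,b_k\}M^1$. Then there are a good tuple $(y_1',\dots,y_k')$ and a permutation $\pi$ with*
$$b_{\pi(i)}\mathrel{\mathscr R}y_i'\mathrel{\mathscr L}y_i\qquad\text{for all }i.$$

*Proof.* Suppose $y_i=wbs$, where $b\in J$, $s\in M^1$ and $w\in\langle T\cup\{y_j:j\ne i\}\rangle^1$. Then $bs\in J$, and stability gives $b\mathrel{\mathscr R}bs\mathrel{\mathscr L}y_i$. Replacing $y_i$ by $bs$ keeps the tuple good, because $y_i=w(bs)$. We call this *moving* the $i$th entry to the row of $b$. Moves do not change columns.

*Claim. If two entries $y_i,y_j$ (with $i\ne j$) of a good tuple lie in the same row, then for every $b\in J$ one of them can be moved to the row of $b$.*

Write $y_i=wbs$ with $w,s\in M^1$. Stability gives $wb\mathrel{\mathscr R}y_i$. Since the tuple is good, $w$ is a possibly empty word whose letters are elements of $T$ or entries of the tuple. We distinguish entries by their positions. Among all such words with $wb\mathrel{\mathscr R}y_i$, choose a shortest one, $w=g_1\cdots g_n$.

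Suppose some $g_l$ with $l\ge2$ is the $i$th or $j$th entry. The element $g_l\cdots g_nb$ lies $\mathscr J$-between $wb$ and $b$, so it lies in $J$. By stability it is $\mathscr R$-related to $g_l$, and hence to $y_i$. This contradicts minimality.

So only $g_1$ can be one of the two entries, and the word omits at least one of them. An omitted entry lies in $wbM^1$, so it can be moved. This proves the claim.

Now use moves with $w\in T^1$ to put every entry in the row of some $b_j$. Suppose the multisets of rows of the two tuples still differ. Then some row $R$ contains more entries than $b_j$'s, and some row $R'$ contains fewer. As $R$ contains at least one $b_j$, it contains at least two entries. By the claim, one of them can be moved to $R'$. This reduces the discrepancy, and every entry still lies in the row of some $b_j$. Repeat until the multisets agree. ∎

**Proof of Theorem A.** Put $k_J=\max(d_J,\rho_J+u_J,\lambda_J+v_J)$.

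*Lower bound.* Let $X$ be a finite generating set. By Lemmas 2 and 4 we may choose $Z\subseteq X$. Put
$$X_J=\{x\in X\setminus Z:\bar x\in J\}.$$
By Lemma 1 the image of $X_J$ is good, so $|X_J|\ge d_J$.

If $\rho_J>0$, choose one element of $X_J$ from each regular maximal $\mathscr R$-class over $J$. Let $Y$ be the image of the rest of $X_J$. Lemma 5 gives $J\subseteq T_J^1(A_J\cup Y)M^1$, so $|X_J|\ge\rho_J+u_J$. With the dual argument we obtain $|X_J|\ge k_J$. Summing gives the lower bound. Stability was used only through Lemma 4, which is not needed when $Z=\varnothing$.

*Upper bound.* For each $J$ we construct a set $X_J'\subseteq P$ of size at most $k_J$ whose image is good and which meets every regular maximal class over $J$. If $\rho_J=\lambda_J=0$, take a smallest good subset of $J$.

Otherwise $J$ is regular and stable. Pad a smallest good set to a good $k_J$-tuple. If $\rho_J>0$, form a $k_J$-tuple $(b_i)$ consisting of:

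- the image of one element of each regular maximal $\mathscr R$-class over $J$;
- the $u_J$ elements in the definition of $u_J$;
- arbitrary further elements of $J$.

Apply Lemma 6. If $\lambda_J>0$, then apply the dual of Lemma 6 in the same way, which does not change rows.

We now have a good $k_J$-tuple in which the regular maximal $\mathscr R$-classes over $J$ are assigned to distinct positions. The entry at each such position lies in the row containing the image of its class. The same holds for $\mathscr L$-classes and columns. By Lemma 3, each entry $m$ lifts to an element of $P$ lying in the classes assigned to its position. (Where no class is assigned, take $x=m$ or $y=m$ in that lemma.) These lifts form $X_J'$.

Finally, take a finite generating set $X\supseteq Z$ and replace each non-empty $X_J$ by $X_J'$ in turn. If $X_J$ is empty, then $k_J=0$ by the lower bound. By Lemma 1, the image of the resulting set generates $M$. The set meets every maximal class, so it generates $P$ by Lemma 2. ∎

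**Proof of Corollary A′.** Here $Z=\varnothing$. Since $a$ is a right identity, $L_a$ is the only maximal $\mathscr L$-class. The group $G$ is a stable $\mathscr J$-class with $d_G=\operatorname{rank}G$, $\lambda_G=1$ and $u_G=v_G=0$. Lemma 1 gives $\sum_{J\ne G}d_J=\operatorname{rank}(M:G)$.

It remains to check that $\rho_G=\rho$. A maximal $\mathscr R$-class over $G$ contains an idempotent $f$ with $af=a$, and such an $f$ is a right identity. Conversely, a right identity $f'$ lies below some maximal $\mathscr R$-class, which must lie over $G$. If $f$ is a right identity in that class, then $f'=ff'=f$. So these classes correspond bijectively to the right identities. Now apply Theorem A. ∎

**Two examples.** Let $L=\{l,l'\}$ be a left zero semigroup.

1. *Stability cannot be dropped.* Let $P=L\times B$, where $B$ is the bicyclic monoid. The formula gives $2$. However, a generating set must meet both maximal $\mathscr R$-classes, and these project into the proper submonoid of right units of $B$. So $\operatorname{rank}P\ge3$.
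2. *Equality in* (1) *does not force RI-domination.* The subsemigroup $\{(l,1),(l,0),(l',0)\}$ of $L\times(\{0,1\},\cdot)$ has rank $2$ and attains (1), but is not RI-dominated.

## 4. The rank of an arbitrary finite semigroup

Let $J$ be a finite regular $\mathscr J$-class of any semigroup $M$, and write $T=T_J$. In this section $G$ denotes a maximal subgroup of $J$. By Rees's theorem we may write $J=I\times G\times\Lambda$, where
$$(i,g,\mu)(j,h,\nu)=(i,gp_{\mu j}h,\nu)\quad\text{if }p_{\mu j}\ne0,$$
and the product leaves $J$ otherwise.

If $t\in M$ sends some element of column $\mu$ into $J$ by right multiplication, then there are $h,\nu$ with $(i,g,\mu)t=(i,gh,\nu)$ for all $i,g$. To see this, take an idempotent $f$ in that column and write $xt=x(ft)$, noting that $ft\mathrel{\mathscr R}f$. The dual holds for rows.

Define a finite $G$-labelled digraph $\Gamma_J$ on $I\sqcup\Lambda$ with the following arcs.

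- **(a)** $\mu\to i$ labelled $p_{\mu i}$, whenever $p_{\mu i}\ne0$. These *idempotent arcs* correspond to the idempotents of $J$.
- **(b)** $\mu\to\nu$ labelled $h$, whenever some $t\in T$ satisfies $(i,g,\mu)t=(i,gh,\nu)$ for all $i,g$.
- **(c)** $j\to i$ labelled $h$, whenever some $t\in T$ satisfies $t(i,g,\mu)=(j,hg,\mu)$ for all $g,\mu$.
- **(d)** $i\to\mu$ labelled $g$, whenever $(i,g,\mu)\in T$.

This extends Graham's labelled graph [11]. Related graphs are used in [3] to find maximal subsemigroups.

The *group at a vertex* consists of the labels of closed walks at that vertex, where an arc may also be traversed backwards with the inverse label. Let $c$ be the number of weak components of $\Gamma_J$, and let $H_1,\dots,H_c$ be the groups at base vertices $o_1,\dots,o_c$, one in each. Let $\sigma$ be the least number of elements which, together with suitable conjugates $g_1H_1g_1^{-1},\dots,g_cH_cg_c^{-1}$, generate $G$ as a group.

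Let $s^-$ and $s^+$ be the numbers of strong components with no entering arc and with no leaving arc, respectively. If $\Gamma_J$ is strongly connected, put $s^-=s^+=0$ instead.

**Theorem B.** *For a finite regular class $J$,*
$$d_J=\max(s^-,\ s^+,\ c-1+\sigma).$$
*For a finite non-regular class, $d_J=0$ if $T_J$ meets $J$, and $d_J=1$ otherwise. The rank of any finite semigroup is the sum of these numbers, taken with $F=\varnothing$.*

For regular $J$ with $T_J=\varnothing$, this is the formula of Gray and Ruškuc [14].

*Proof.* Let $J$ be regular. For $Y\subseteq J$, form $\Gamma_J+Y$ by adding an arc of type (d) for each element of $Y$.

*Step 1: $(i,g,\mu)\in\langle T\cup Y\rangle$ if and only if $\Gamma_J+Y$ has a directed walk from $i$ to $\mu$ with label $g$.*

Such a walk splits at its idempotent arcs into segments. Each segment consists of (c)-arcs, then one (d)-arc, then (b)-arcs, and so represents an element of $J\cap\langle T\cup Y\rangle$. The product of these elements is $(i,g,\mu)$.

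Conversely, an element of $J\cap\langle T\cup Y\rangle$ either lies in $T$, giving a (d)-arc, or is a product of factors from $T^1YT^1$. These factors lie in $J$. Each gives a segment, and consecutive segments are joined by idempotent arcs.

*Step 2: $Y$ is good if and only if $\Gamma_J+Y$ is strongly connected and its group at $o_1$ is $G$.*

Every column has an idempotent arc leaving it, and every row has one entering it. So by Step 1, $Y$ is good exactly when the digraph is strongly connected and its directed closed walks at $o_1$ realise all labels.

In a strongly connected digraph, backward traversals give no further labels. Indeed, if an arc has label $g$ and a directed return path has label $h$, then $g^{-1}=h(gh)^{|G|-1}$ labels a directed return walk.

*Step 3: the effect of new arcs.*

Suppose $k$ new arcs make $\Gamma_J$ weakly connected. Extend spanning trees of the old components to a spanning tree, using $c-1$ new arcs. Let $\gamma(x)$ be the label of the tree path from $o_1$ to $x$. The group at $o_1$ is generated by the elements $\gamma(x)g\gamma(y)^{-1}$, one for each arc $x\to y$ with label $g$.

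The arcs of the $j$th old component generate $\gamma(o_j)H_j\gamma(o_j)^{-1}$. Each of the $k-c+1$ new arcs outside the tree contributes one element. By choosing the labels of the new tree arcs successively, working outwards from $o_1$, we can prescribe $\gamma(o_2),\dots,\gamma(o_c)$ arbitrarily. We can then prescribe the other $k-c+1$ elements arbitrarily. After a simultaneous conjugation, we may assume $g_1=1$ in the definition of $\sigma$. So the new arcs can be labelled to give the group $G$ if and only if $k\ge c-1+\sigma$.

*Step 4: conclusion.*

The Eswaran–Tarjan theorem [8] states that the least number of new arcs making a finite digraph strongly connected is $\max(s^-,s^+)$. With Steps 2 and 3, this proves the lower bound.

For the upper bound, take such a least set of arcs. Replace any tail that is a column $\mu$ by a row $i$ with an idempotent arc $\mu\to i$. Replace any head that is a row $i$ by a column $\mu$ with an idempotent arc $\mu\to i$. Strong connectivity is preserved, and all new arcs now run from rows to columns. Add further such arcs until there are $\max(s^-,s^+,c-1+\sigma)$, and label them as in Step 3. They define a good set.

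Now let $J$ be non-regular. If $x,y,xy\in J$, then stability gives $xy\in R_x\cap L_y$. By the Miller–Clifford theorem, $L_x\cap R_y$ then contains an idempotent, which is impossible. Hence whenever $y=sxt$ with $x,y\in J$, both $s$ and $t$ lie in $M_{>J}\cup\{1\}$. So $T$ and any one element of $J$ generate all of $J$, which gives the stated value. The last assertion is Lemma 1. ∎

## 5. Idempotent rank

For a finite digraph $\Gamma$ with designated idempotent arcs, call a vertex set *closed* if it is non-empty and proper and no arc leaves it. Let $\operatorname{pk}(\Gamma)$ be the greatest length of a list of closed sets such that no idempotent arc enters two members of the list.

In the setting of Theorem A, and for a finite regular class $J$, enlarge $\Gamma_J$ to a digraph $\Gamma_J^+$ as follows. Labels play no role here.

- For each maximal $\mathscr R$-class of $P$ with image in row $i$, add a *copy* $i'$ of $i$ and an arc $i\to i'$.
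- For each maximal $\mathscr L$-class with image in column $\mu$, add a copy $\mu'$ and an arc $\mu'\to\mu$.
- For each idempotent arc $\mu\to i$, include an idempotent arc from each of $\mu$ and its copies to each of $i$ and its copies.

**Theorem C.**

1. *Every finite idempotent-generated semigroup has idempotent rank $\sum_J\operatorname{pk}(\Gamma_J)$, summed over its regular $\mathscr J$-classes.*
2. *Let $P$ be finitely generated and idempotent-generated, with an idempotent mid-identity $e$, and let $M=ePe$. If every class $J$ with $\rho_J+\lambda_J>0$ is finite, then*
$$\operatorname{idrank}P=\operatorname{idrank}M+\sum_{J:\ \rho_J+\lambda_J>0}\bigl(\operatorname{pk}(\Gamma_J^+)-\operatorname{pk}(\Gamma_J)\bigr).$$

For $P=\mathbb E(Sa)$, the class $\{a\}$ contributes $\rho-1$. Under RI-domination it is the only class in the sum, and we recover equality in (2).

*Proof.* Call a set of idempotent arcs *sufficient* if adding their reverses makes the digraph strongly connected. Equivalently, it contains an arc entering each closed set.

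We use the weighted Lucchesi–Younger theorem [15]. In a finite weakly connected digraph with positive integer arc weights, the least weight of an arc set entering every closed set equals the greatest length of a list of closed sets in which each arc enters at most as many members as its weight.

Suppose the set $E$ of all idempotent arcs is sufficient. Give its members weight $1$ and all other arcs weight $|E|+1$. A minimum-weight set then lies in $E$. Every permitted list has length at most $|E|$, so the heavy arcs impose no restriction. Therefore
$$\text{the least size of a sufficient set is }\operatorname{pk}(\Gamma).\tag{4}$$

Let $M$ be any finitely generated, idempotent-generated semigroup. Let $d_J^{\rm id}$ be the least size of a good set of idempotents in $J$. Lemma 1 gives $\operatorname{idrank}M=\sum_Jd_J^{\rm id}$. The set of all idempotents of $J$ is good, so classes without idempotents contribute $0$.

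Let $J$ be finite and regular, and let $Y\subseteq J$ consist of idempotents. The arcs added in $\Gamma_J+Y$ are the reverses of the corresponding idempotent arcs. If $Y$ is good, these idempotent arcs form a sufficient set, by Step 2 of Section 4.

Conversely, if they form a sufficient set, then $\langle T_J\cup Y\rangle$ meets every $\mathscr H$-class of $J$, by Step 1. Taking powers shows that it contains every idempotent of $J$, so $Y$ is good. Thus $d_J^{\rm id}=\operatorname{pk}(\Gamma_J)$ by (4), which proves part 1.

For part 2, we claim that a set of idempotent arcs of $\Gamma_J^+$ is sufficient if and only if it touches every copy and projects to a sufficient set in $\Gamma_J$.

Every copy is a source or a sink, and identifying copies with their originals preserves strong connectivity. So both conditions are necessary. Conversely, the reverse of a chosen arc gives a path from the original row to the original column, passing through copies where needed. So all original vertices lie in one strong component. Each copy joins that component through its attaching arc and a reversed arc touching it. This proves the claim. In particular, (4) applies to $\Gamma_J^+$.

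Let $X$ be a finite idempotent generating set of $P$, and put $X_J=\{x\in X:\bar x\in J\}$. Suppose $\rho_J+\lambda_J>0$. Each $x\in X_J$ determines an idempotent arc of $\Gamma_J^+$ over that of $\bar x$: use the copy belonging to $L_x$ or $R_x$ whenever that class is maximal. By Lemmas 1 and 2 and the claim, these arcs form a sufficient set. So $|X_J|\ge\operatorname{pk}(\Gamma_J^+)$. For every other class, $|X_J|\ge d_J^{\rm id}$.

Conversely, Lemma 3 lifts each arc of a smallest sufficient set in $\Gamma_J^+$ to an idempotent of $P$ lying in the maximal classes named by its ends. These lifts have good image and meet every maximal class over $J$. For the other classes, use smallest good sets of idempotents. Replacing the sets $X_J$ one at a time, as in the proof of Theorem A, attains all the bounds. ∎

Collins, Grochow, Levet and Weiß [1] ask for the complexity of the minimum generating set problem for semigroups given by multiplication tables. Theorems B and C give upper bounds.

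**Corollary.** *From the multiplication table of a semigroup of order $n$, its rank can be computed in time $n^{O(\log n)}$. If it is idempotent-generated, its idempotent rank can be computed in polynomial time.*

*Proof.* The Rees coordinates, the digraphs, their components and the groups $H_j$ can be computed in polynomial time. Any family of subgroups generating $G$ has a generating subfamily with at most $\log_2|G|$ members. So $\sigma$ can be found by testing all lists of at most that length, made up of group elements and conjugates of the $H_j$ with distinct indices $j$. The minimum-weight problem used to prove (4) can be solved in polynomial time [10]. ∎

## 6. Partition monoids

The partition monoid $\mathcal P_n$ consists of the set partitions of $[n]\cup[n]'$, multiplied by stacking diagrams. A *transversal* is a block meeting both rows. The *rank of a diagram* is its number of transversals.

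Fix $a\in\mathcal P_n$ of rank $r$, with $2\le r<n$. Let $\alpha$ be the partition of $[n]$ induced by the lower row of $a$. Call its blocks $A_1,\dots,A_r$ if they come from transversals, and $B_1,B_2,\dots$ otherwise.

Let $\theta$ be a family of pairwise disjoint non-empty subsets of $[n]$. Its *cells* are the connected components of the hypergraph on $[n]$ with edge set $\alpha\cup\theta$. A cell is *live* if it contains some $A_i$, and *open* if it contains a point not covered by $\theta$. Let $q(\theta)$ count the live cells, and let $z(\theta)$ count the open cells that are not live. Put
$$m=\sum_{\theta:\ \text{all live cells are open}}q(\theta)^{z(\theta)}.$$
If every $B_j$ is a singleton, let $w$ be the number of singleton $A_i$. Otherwise put $w=0$. We write $S(n,k)$ for the Stirling numbers of the second kind.

**Theorem D.**

1. *$\operatorname{rank}\operatorname{Reg}(\mathcal P_na)$ is $m+1$ if $\alpha$ has a non-singleton block, and $m+2$ otherwise.*
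2. *$\operatorname{rank}\mathbb E(\mathcal P_na)=\operatorname{idrank}\mathbb E(\mathcal P_na)=m+r+\binom w2$.*
3. *$\operatorname{rank}(\mathcal P_na)=\sum_kS(n,k)\binom kr+\delta$. Here $\delta=0$ if some $B_j$ exists and $\alpha$ has a non-singleton block, and $\delta=1$ otherwise.*

*Proof.* We use the following standard facts [4, 5, 7, 9].

- The monoid $\mathcal P_n$ is regular, and its $\mathscr J$-classes are determined and ordered by rank.
- Its $\mathscr R$-classes correspond to *marked partitions* of $[n]$: take the upper row and mark the blocks coming from transversals. We have $x\le_{\mathscr R}y$ exactly when the partition of $y$ refines that of $x$ and every unmarked block of $y$ is an unmarked block of $x$.
- In $\mathcal P_r$, let $\varepsilon_i$ have blocks $\{i\},\{i'\}$, and let $\tau_{ij}$ have the block $\{i,j,i',j'\}$, all other blocks being of the form $\{k,k'\}$. These idempotents generate $\mathcal P_r\setminus\mathcal S_r$, where $\mathcal S_r$ is the group of units. Each row of rank $r-1$ contains exactly one of them.

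Without changing $\mathcal P_na$, we may assume that $a$ is the idempotent with blocks $A_i\cup A_i'$, $B_j$ and $B_j'$. Deleting the $B_j,B_j'$ and contracting the $A_i,A_i'$ identifies $a\mathcal P_na$ with $\mathcal P_r$. Let $K$ be its class of rank $r-1$.

The order $\le_{\mathscr R}$ on $\mathcal P_na$, and on its regular part, is inherited from $\mathcal P_n$. The marked partitions occurring in $\mathcal P_na$ are those with at most $r$ marked blocks. If $x<y$ are marked partitions, we can go up from $x$, staying $\le y$, by marking one unmarked block or splitting one marked block into two marked blocks.

**The maximal classes of the regular part.** By [6, Lemma 3.1 and Theorem 3.2], the regular elements of $\mathcal P_na$ form a right ideal, and they are the $x$ with $ax\mathrel{\mathscr L}x$. Equivalently, $ax$ and $x$ have equal rank.

Let $x$ have upper partition $\pi$, with set of unmarked blocks $\theta$. Then $x$ is regular exactly when its marked blocks lie in distinct blocks of $\alpha\vee\pi$, each containing some $A_i$. In terms of cells, this says:

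> (∗) Each open cell meets exactly one marked block, and each marked block meets a live cell.

We claim that such an $x$ is $\mathscr R$-maximal among regular elements if and only if every live cell is open and each marked block meets exactly one live cell.

If a live cell is not open, marking one of its $\theta$-blocks preserves regularity. If a marked block $C$ meets two live cells, one of them $D$, then splitting $C$ into $C\cap D$ and $C\setminus D$ preserves (∗). So the conditions are necessary.

Conversely, suppose they hold. Every block of $\alpha\vee\pi$ containing an $A_i$ already contains a marked block, so marking another block destroys regularity. Splitting a marked block violates (∗), since both parts would have to meet the same live cell. As the regular elements form a right ideal, $x$ is maximal. This proves the claim.

For fixed $\theta$, a maximal class is therefore specified by assigning each open non-live cell to a live cell. So there are exactly $m$ maximal $\mathscr R$-classes. In the image row in $\mathcal P_r$, all blocks are marked, and $i,j$ share a block exactly when $A_i,A_j$ share a cell.

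At least two maximal $\mathscr R$-classes lie over $\mathcal S_r$. To see this, take $\theta=\varnothing$ and $\theta=\{\{p\}\}$, where $\{p\}$ is not one of the $A_i$.

No maximal $\mathscr R$-class maps into the row of an $\varepsilon_i$. One maps into the row of $\tau_{ij}$ exactly when $A_i$, $A_j$ or some $B_l$ is not a singleton. For sufficiency, let $\theta$ consist of a single set with one point from $A_i$, one from $A_j$ and, if needed, one from $B_l$. For necessity, if all these blocks are singletons, a cell containing $A_i$, $A_j$ and no other $A$-block is a single member of $\theta$, and so is not open. Thus exactly $r+\binom w2$ rows of $K$ are missed.

We now apply Theorem A. In all three parts the only maximal $\mathscr L$-class is $L_a$, which does not affect the formula. Each class $J$ below $K$ lies in $T_J$, so $d_J=0$, and $u_J=0$ by Lemma 5. The top class has $d_J\le2\le\rho_J$ and $u_J=0$. Hence every class $J\neq K$ contributes exactly $\rho_J$.

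**Part 1.** Here $T_K=\mathcal S_r$ has two orbits on the rows of $K$, and $\{\varepsilon_1,\tau_{12}\}$ is good. So $d_K=2$ by Lemma 5. If $\alpha$ has a non-singleton block, then $\rho_K\ge1$ and $u_K=1$, so $K$ contributes $\rho_K+1$. Otherwise $\rho_K=0$ and $K$ contributes $2$.

**Part 2.** The maximal $\mathscr R$-classes of $\mathbb E(\mathcal P_na)$ correspond to those of the regular part. Indeed, both are determined by the preorder on idempotents given by $f\le g\iff gf=f$.

Now $M=\{1\}\cup(\mathcal P_r\setminus\mathcal S_r)$ and $T_K=\{1\}$. So $d_K=\binom{r+1}2$, the number of rows of $K$. If $\rho_K>0$, then $u_K$ is the number of missed rows. In either case $K$ contributes $\rho_K+r+\binom w2$, which gives the rank.

To attain it with idempotents, choose one in each maximal $\mathscr R$-class. By Lemma 3, those over $K$ can be chosen to map to elements $\tau_{ij}$. Add the $\varepsilon_i$ and $\tau_{ij}$ of the missed rows, and apply Lemma 2.

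**Part 3.** The maximal $\mathscr R$-classes of $\mathcal P_na$ are those with exactly $r$ marked blocks, and there are $N=\sum_kS(n,k)\binom kr$ of them. The regular ones lie over $\mathcal S_r$. So the rank is $N+d_K$. By Lemma 4, $T_K$ is generated by $\mathcal S_r$ and all $\bar x\in K$ with $x$ of rank $r$.

Such an $x$ has transversals $C_i\cup A_i'$ for $1\le i\le r$. In the following constructions, $C_i=A_i$ unless specified, and the remaining blocks of $\alpha$ are unmarked.

- If $B_1$ exists, take $C_1=B_1$. Then $\bar x=\varepsilon_1$.
- If some $A$-block is not a singleton, say $A_1=C\sqcup C'$ with both parts non-empty, take $C_1=C$ and $C_2=C'\cup A_2$. Then $\bar x=\tau_{12}$.
- If $B_j=C\sqcup C'$ with both parts non-empty, take $C_1=A_1\cup C$ and $C_2=A_2\cup C'$. Then $\bar x=\tau_{12}$.

Since $r<n$, at least one construction applies, so $d_K\le1$. When $\delta=0$, we obtain both $\varepsilon_1$ and $\tau_{12}$, so $d_K=0$.

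If there is no $B_j$, then in each generator of $T_K$ every lower point lies in a transversal. If all blocks of $\alpha$ are singletons, then no generator of $T_K$ has two lower points in one block. Each property is preserved by products, and they exclude $\varepsilon_1$ and $\tau_{12}$ respectively. So $d_K=1$ in these cases. ∎

**Example.** Let $a=\tau_{12}\in\mathcal P_n$ with $n\ge3$. All live cells are open exactly when $\theta$ is empty or consists of one set containing exactly one of the points $1,2$. Thus $m=2^{n-1}+1$ and $\rho=3$, so
$$\operatorname{rank}\operatorname{Reg}(\mathcal P_n\tau_{12})=2^{n-1}+2.$$
The bound (1) gives $5$ for every $n$.
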